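\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The sharp range for uniform Lipschitz bounds]{Uniform Lipschitz bounds for strongly competing systems:\\ the sharp range of interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

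\begin{document}

\begin{abstract}
We study the systems
\[
-\dv(A(x)\nabla u_i)=f_i-\sgn(u_i)\sum_{j\ne i}\beta_{ij}a_{ij}(x)|u_i|^{p_{ij}}|u_j|^{q_{ij}},\qquad i=1,\dots,k,
\]
and determine the exponents for which bounded solutions obey a Lipschitz estimate independent of the competition rates $\beta_{ij}=\beta_{ji}\ge0$. The condition is $q_{ij}-p_{ji}=q_{ji}-p_{ij}\ge 0$; for all other exponents even equicontinuity can fail. The estimate holds in every dimension, in the interior and up to the boundary. It allows measurable non-symmetric $a_{ij}$, sign-changing solutions, any pattern of competing pairs, H\"older continuous $A$, and $f_i\in L^s$ with $s>N$. The proof combines a barrier argument with the Alt--Caffarelli--Friedman formula for truncated densities.
\end{abstract}

\maketitle

\section{Introduction and main results}

The model problem of this paper is the Gross--Pitaevskii system
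\begin{equation}\label{GP}
-\Delta u_{i,\beta}+\lambda_{i,\beta}u_{i,\beta}=\omega_iu_{i,\beta}^3-\beta u_{i,\beta}\sum_{j\ne i}a_{ij}u_{j,\beta}^2\qquad\text{in }\Omega\subset\R^N,
\end{equation}
where $i=1,\dots,k$, $\omega_i\in\R$, and $\beta>0$ is large. We do not ask that the matrix $(a_{ij})$ be symmetric, that all pairs compete, or that the solutions have a sign. For \eqref{GP} our results take the following form, where $\bu=(u_1,\dots,u_k)$.

\begin{theorem}\label{thm:GP}
Let $N\ge2$, let $(\lambda_{i,\beta})$ be bounded, and let $a_{ij}\ge0$, with $a_{ij}=0$ if and only if $a_{ji}=0$. Every family $\{\bu_\beta\}$ of solutions of \eqref{GP} which is bounded in $L^\infty(\Omega)$ is bounded in $\Lip(\Omega')$ for each $\Omega'\Subset\Omega$. If $\Omega$ is a bounded $C^{1,\alpha}$ domain and $\bu_\beta=0$ on $\pa\Omega$, the family is bounded in $\Lip(\overline\Omega)$.
\end{theorem}

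\subsection{Introduction to the problem}
As $\beta\to+\infty$, competing densities separate, and in the limit their gradients jump across the interfaces. Lipschitz continuity is thus the best regularity that can hold uniformly in $\beta$. The literature has concentrated on two interactions:
\begin{itemize}
\item[(I)] the variational one, $u_i^p\sum_{j\ne i}a_{ij}u_j^{p+1}$ with $a_{ij}=a_{ji}$, which comes from Bose--Einstein condensation;
\item[(II)] the Lotka--Volterra one, $u_i^{p_i}\sum_{j\ne i}a_{ij}u_j^{p_j}$, which comes from population dynamics.
\end{itemize}
Each has a special structure. In case (I) there is a Pohozaev identity, and in case (II) the interaction of a pair cancels in a linear combination of the two equations. We show that neither structure is needed.

\subsection{Uniform bounds in H\"older spaces}
Uniform $C^{0,\alpha}$ bounds were proved by Conti, Terracini and Verzini \cite{CTV} in case (II), and by Caffarelli and Lin \cite{CL} and Noris, Tavares, Terracini and Verzini \cite{NTTV} in case (I). Wei and Weth \cite{WW} proved equicontinuity in the plane for a class that includes non-symmetric couplings. Soave, Tavares, Terracini and Zilio \cite{STTZ} extended the H\"older bounds in case (I) to sign-changing solutions, to every $p>0$, and to components divided into groups with no competition inside a group. They left the Lipschitz bound in that setting as an open problem.

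\subsection{Uniform bounds in Lipschitz spaces}
After results for the symmetric Lotka--Volterra system \cite{CTV,WZ}, the general theory began with the following theorem.

\begin{theorem*}[Soave and Zilio \cite{SZ}]
In case {\rm(I)}, let $p\ge1$ and $N\le2(1+1/p)$. Assume that the reaction terms satisfy $|f_{i,\beta}(x,t)|\le Ct$ and form a precompact family with $C^1$ limits. Then uniformly bounded positive solutions are uniformly Lipschitz on compact subsets of $\Omega$.
\end{theorem*}

The same paper treats case (II) with $a_{ij}=1$ and bounded reaction terms. Dias and Tavares \cite{DT} extended the theorem to operators with Lipschitz coefficients, when $N<2(1+1/p)$. For the variational Gross--Pitaevskii system, Zhang and Zhang \cite{ZZ} removed the restriction on $N$ and the precompactness assumption, and obtained global bounds; we rely here on the account of their work in \cite{Z}. The closest result to ours is due to Z.~Zhang \cite{Z}. It gives interior and global Lipschitz bounds for positive solutions in case (II), with $p_i\ge1$, non-symmetric constants $a_{ij}>0$, and rates $\beta_{ij}=\beta_{ji}>0$ depending on the pair.

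\subsection{Main results}
Let $N\ge2$, $\alpha\in(0,1)$, $s:=N/(1-\alpha)$ and $\Lambda\ge1$. Any $s>N$ arises in this way. We write $\cL=\dv(A(x)\nabla\,\cdot\,)$ and consider
\begin{equation}\label{S}
-\cL u_i=f_i(x)-\sgn(u_i)\sum_{j\ne i}\beta_{ij}a_{ij}(x)|u_i|^{p_{ij}}|u_j|^{q_{ij}}\quad\text{in }\Omega,\qquad i=1,\dots,k.
\end{equation}
The standing assumptions are these:
\begin{itemize}
\item $A$ is symmetric, $\Lambda^{-1}I\le A\le\Lambda I$, and its H\"older seminorm satisfies $[A]_\alpha\le\Lambda$;
\item the $a_{ij}$ are measurable, $\Lambda^{-1}\le a_{ij}\le\Lambda$, and $f_i\in L^s(\Omega)$;
\item $\beta_{ij}=\beta_{ji}\ge0$ and $p_{ij},q_{ij}>0$ are constants.
\end{itemize}
A solution is a bounded weak solution in $H^1$. The decisive condition is
\begin{equation}\label{E}
q_{ij}-p_{ji}=q_{ji}-p_{ij}\ge0\qquad\text{for all }i\ne j.\tag{E}
\end{equation}
The equality says that the two terms coupling $u_i$ and $u_j$ have the same degree.

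\begin{theorem}[Interior bound]\label{thm:int}
Assume \eqref{E}, and let $\Omega'\Subset\Omega$. Every solution of \eqref{S} satisfies
\[
\|\nabla\bu\|_{L^\infty(\Omega')}\le C\big(\|\bu\|_{L^\infty(\Omega)}+\|\mathbf f\|_{L^s(\Omega)}\big).
\]
The constant $C$ depends only on $N,k,\alpha,\Lambda$, the exponents and $\dist(\Omega',\pa\Omega)$. In particular it is independent of the $\beta_{ij}$.
\end{theorem}

\begin{theorem}[Global bound]\label{thm:glob}
Assume \eqref{E}, and let $\Omega$ be a bounded $C^{1,\alpha}$ domain. Let $\varphi_i\in C^{1,\alpha}(\overline\Omega)$ satisfy $\varphi_i\ge0$ and $\beta_{ij}\varphi_i\varphi_j=0$ on $\pa\Omega$ for $i\neq j$. Every solution of \eqref{S} with $u_i=\varphi_i$ on $\pa\Omega$ satisfies
\[
\|\bu\|_{\Lip(\overline\Omega)}\le C\big(\|\boldsymbol\varphi\|_{C^{1,\alpha}(\overline\Omega)}+\|\mathbf f\|_{L^s(\Omega)}\big),
\]
where $C$ depends only on $N,k,\alpha,\Lambda$, the exponents and $\Omega$.
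\end{theorem}

\begin{theorem}[Necessity of \eqref{E}]\label{thm:sharp}
Let $k=2$, $A=I$, $\Omega=B_2$, and suppose that \eqref{E} fails. There are $\Lambda$, depending only on the exponents, and non-negative solutions $\bu_n$ of systems \eqref{S} with $\beta_{12,n}\to+\infty$ and $\|\mathbf f_n\|_{L^\infty}\to0$, such that $\{\bu_n\}$ is bounded in $L^\infty(B_2)$ but not equicontinuous at $0$. If $q_{12}<p_{21}$ or $q_{21}<p_{12}$, one can take $a_{12}=a_{21}=1$.
\end{theorem}

Theorem \ref{thm:GP} follows from Theorems \ref{thm:int} and \ref{thm:glob}, with $f_i=\omega_iu_i^3-\lambda_{i,\beta}u_i$.

\medskip
\noindent\textbf{Remarks.}
1) Condition \eqref{E} holds in cases (I) and (II) for all positive exponents. For the interaction $u_i^p\sum_ja_{ij}u_j^q$ it reads $q\ge p$. Hence Theorem \ref{thm:int} contains the interior bounds recalled above and solves the problem left open in \cite{STTZ}. (For $N=1$ and bounded $f_i$, add a dummy variable.)

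2) Since the $f_i$ are just given functions, the reaction terms may depend in any way on $x$, $\bu$ and $\beta$, provided that they stay bounded in $L^s$. In particular, all limiting profiles are locally Lipschitz without the hypothesis $|f_i|\le C|u_i|$. This question was raised in \cite[Remark 3]{SZ}.

3) Already for the Poisson equation one cannot take $s=N$, or boundary data which are only Lipschitz. In case (II), \cite{Z} allows $C^{1,\mathrm{Dini}}$ data, a borderline that we do not treat.

4) Theorem \ref{thm:sharp} uses forcing terms which do not vanish with $u_i$. If $|f_i|\le\Lambda|u_i|$, Remark \ref{rem:sub} extends the interior bound to $q_{ij}-p_{ji}=q_{ji}-p_{ij}>-1$. We do not determine the exact range under this extra hypothesis.

\subsection{Outline of the proofs}
As in \cite{SZ}, we argue by contradiction, divide by the Lipschitz constant, and blow up at the scale given by the value of the solution. Two observations then replace the Almgren formula and the perturbed Alt--Caffarelli--Friedman (ACF) formula used there.

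First, two competing components with Lipschitz constant one cannot both exceed $K\delta$, where $\delta$ is a negative power of their rate. Their truncations at this level are exactly segregated, so the classical ACF argument \cite{ACF} applies to them.

Second, we must exclude limits such as $x_1^+$, in which one component is absorbed although all its competitors have disappeared. Consider a point where $u_1$ is touched from below by a function with non-zero gradient. We show that the interaction is there at most $\Theta(u_1)$, for a function $\Theta$ whose integral is small whatever the rates. A concave change of unknown removes this term, and the maximum principle gives a contradiction. All the scales $\delta$ are treated at once.

Barriers and the ACF formula for truncations are classical tools for scalar singular perturbation problems \cite{BCN,C}, and we borrow them from that setting. Near the boundary we extend the competitors by zero, as in \cite{Z}.

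\subsection{Plan of the paper}
Section \ref{sec:blow} introduces the blow-up sequences and proves the decay estimates. Section \ref{sec:ACF} contains the monotonicity formula. Theorems \ref{thm:int}, \ref{thm:glob} and \ref{thm:sharp} are proved in Sections \ref{sec:int}, \ref{sec:glob} and \ref{sec:sharp}. Condition \eqref{E} is assumed in Sections \ref{sec:blow}--\ref{sec:glob}.

\medskip
\noindent\textbf{Notation.} We write $B_r=B_r(0)$ and $w^\pm=\max\{\pm w,0\}$. Positive constants $C,c$ never depend on the $\beta_{ij}$ or on the index $n$ of a sequence. When an index $j\ge2$ is fixed, we abbreviate
\[
\beta_j=\beta_{1j},\quad(p,q)=(p_{1j},q_{1j}),\quad(p',q')=(p_{j1},q_{j1}).
\]
Under \eqref{E} we set $d=p+q=p'+q'$. If $\beta_j>0$, we call $j$ a \emph{competitor} and put $\delta_j=\beta_j^{-1/(d+1)}$.

\section{Blow-up sequences and decay estimates}\label{sec:blow}

We use the following standard facts.

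\smallskip
\noindent(L) If $\cL w=g+\dv\mathbf h$, the $C^{1,\alpha}$ norm of $w$ is locally controlled by $\|w\|_{L^\infty}+\|g\|_{L^s}+\|\mathbf h\|_{C^{0,\alpha}}$. This holds up to a $C^{1,\alpha}$ portion of the boundary, if one adds the $C^{1,\alpha}$ norm of the Dirichlet data. For the Dirichlet problem in a bounded $C^{1,\alpha}$ domain, the term $\|w\|_{L^\infty}$ can be omitted. See \cite[Section 8.11]{GT}. In particular, solutions of \eqref{S} are of class $C^{1,\alpha}$.

\smallskip
\noindent(M) If $w\ge0$ and $\cL w\ge-\Lambda\rho^{-2}w$ in $B_\rho$, then $\sup_{B_{t\rho}}w^p\le C\rho^{-N}\int_{B_\rho}w^p$ for every $p>0$ and $t\in(0,1)$, with $C=C(N,\Lambda,p,t)$. Here $A$ need only be measurable. See \cite[Theorem 4.1]{HL}.

\smallskip
\noindent(K) If $\cL w\ge g$, then $\cL w^+\ge g\chi_{\{w>0\}}$. To see this, test with $\eta\min\{w^+/t,1\}$, where $\eta\ge0$ is a cut-off function, and let $t\to0$. The same test function shows that a non-negative subsolution vanishing on a portion of the boundary can be extended by zero across it.

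\smallskip
By (K), a solution of \eqref{S} satisfies, for $j\ne i$ and $t\ge0$,
\begin{gather}
\cL|u_i|\ge\Lambda^{-1}\beta_{ij}|u_i|^{p_{ij}}|u_j|^{q_{ij}}-|f_i|,\label{sub1}\\
\cL u_i^\pm\ge-|f_i|,\qquad\cL(|u_i|-t)^+\ge-|f_i|.\label{sub2}
\end{gather}
By the equality in \eqref{E}, multiplying $\bu$ and $\mathbf f$ by a positive constant gives another system of the form \eqref{S}, with new symmetric rates. The same is true of the rescaling
\begin{equation}\label{scal}
\bv(x)=r^{-1}\bu(x_0+rx).
\end{equation}
It multiplies $[A]_\alpha$ and $\|f_i\|_{L^s}$ by $r^\alpha$, and it replaces $\delta_j$ by $\delta_j/r$.

\begin{definition}
Let $0<\eps\le1/2$. A solution of \eqref{S} in a ball $B$ of radius $R$ is \emph{$\eps$-normalized in $B$} if
\begin{itemize}
\item[(a)] $|\nabla u_i|\le1$ in $B$ for all $i$;
\item[(b)] $R^\alpha\big([A]_{\alpha}+\sum_i\|f_i\|_{L^s(B)}\big)\le\eps$;
\item[(c)] $\min\{\sup_Bu_1^+,\sup_Bu_1^-\}\le\eps R$, and $\min\{\sup_B|u_1|,\sup_B|u_j|\}\le\eps R$ for every competitor $j$.
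\end{itemize}
A \emph{blow-up sequence} is a sequence of solutions $\bv_n$ which are $\eps_n$-normalized in $B_{R_n}$, with $\eps_n\to0$ and $R_n\to\infty$. The coefficients and the rates may depend on $n$.
\end{definition}

Normalization is preserved by \eqref{scal}. It passes to any ball of radius $R/2$ contained in $B$, with $2\eps$ in place of $\eps$. Along a blow-up sequence $\|f_{i,n}\|_{L^s}\to0$. Up to a subsequence, $A_n$ converges in $C^{0,\alpha}_\loc$ to a constant matrix $A_\infty$. We denote the corresponding operators by $\cL_n$ and $\cL_\infty$.

\begin{lemma}\label{lem:overlap}
Let $\bu$ be $\eps$-normalized in $B_R$, and let $j$ be a competitor. Then
\begin{equation}\label{mass}
\int_{B_\rho(x)}\beta_j|u_1|^p|u_j|^q\le C\rho^{N-1}\qquad\text{whenever }B_{2\rho}(x)\subset B_R.
\end{equation}
Moreover, there is $K\ge1$, depending only on $N,\alpha,\Lambda$ and the exponents, such that
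\begin{equation}\label{overlap}
\min\{|u_1|,|u_j|\}\le K\delta_j\qquad\text{in }B_{R/2}.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{sub1} with a cut-off function for $B_\rho(x)\subset B_{2\rho}(x)$. Since $|\nabla u_1|\le1$ and $\int_{B_{2\rho}(x)}|f_1|\le C\rho^{N-1+\alpha}R^{-\alpha}$, we obtain \eqref{mass}.

Let $x\in B_{R/2}$ and suppose that $m=\min\{|u_1(x)|,|u_j(x)|\}>0$. By (c), $m\le R/2$. Both $|u_1|$ and $|u_j|$ are at least $m/2$ in $B_{m/2}(x)$. Hence \eqref{mass} gives $\beta_jm^{d+1}\le C$.
\end{proof}

The next lemma is a version of \cite[Lemma 2.2]{SZ} for unbounded right-hand sides and all positive exponents. In it, $A$ need only be measurable.

\begin{lemma}\label{lem:decay}
Let $M,p>0$ and $0\le g\in L^s(B_\rho)$. Let $w\in H^1\cap L^\infty(B_\rho)$ be non-negative, with $\cL w\ge Mw^p-g$. Then there is $F\ge0$ with $\|F\|_{L^s(B_\rho)}\le C\|g\|_{L^s(B_\rho)}$ such that
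\[
Mw^p\le C\rho^{-2}\|w\|_{L^\infty(B_\rho)}+F\qquad\text{a.e. in }B_{\rho/2}.
\]
The constant $C$ depends only on $N,\Lambda,p$.
\end{lemma}

\begin{proof}
Let $z\in H^1_0(B_\rho)$ be a non-negative bounded solution of $-\cL z+\frac M2z^p=g$. It exists between the subsolution $0$ and the bounded supersolution $\bar z\in H^1_0(B_\rho)$ given by $-\cL\bar z=g$. Testing with $(z^{p(s-1)}-t)^+$ and letting $t\to0$, we find $\frac M2\int z^{ps}\le\int gz^{p(s-1)}$. Thus $\|Mz^p\|_{L^s}\le2\|g\|_{L^s}$.

Put $W=(w-z)^+\le w$. On $\{w>z\}$ we have $Mw^p-\frac M2z^p\ge\frac M2W^p$, so $\cL W\ge\frac M2W^p$ by (K). A cut-off function and the Caccioppoli inequality give
\[
M\int_{B_{3\rho/4}}W^p\le\frac C\rho\int_{B_{7\rho/8}}|\nabla W|\le C\rho^{N-2}\|w\|_{L^\infty}.
\]
By (M), $MW^p\le C\rho^{-2}\|w\|_{L^\infty}$ in $B_{\rho/2}$. Since $w^p\le2^p(W^p+z^p)$, we can take $F=2^pMz^p$.
\end{proof}

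We can now bound the interaction above the level $\delta_j$. This is the only place in the interior estimate where the inequality in \eqref{E} is used.

\begin{lemma}\label{lem:tail}
Let $\bu$ be $\eps$-normalized in $B_R$, and let $j$ be a competitor. There is $F_j\ge0$ with $\|F_j\|_{L^s}\le C\|f_j\|_{L^s(B_R)}$ such that
\[
\beta_j|u_1|^p|u_j|^q\le C\frac{\delta_j}{u_1^2}+F_j\qquad\text{a.e. in }E_j:=B_{R/4}\cap\{4K\delta_j\le|u_1|\le R/4\}.
\]
\end{lemma}

\begin{proof}
Let $x\in E_j$ and $a=|u_1(x)|$. In $B_{a/2}(x)\subset B_{R/2}$ we have $2K\delta_j\le a/2\le|u_1|\le3a/2$. By \eqref{overlap}, $|u_j|\le K\delta_j\le|u_1|$ there. As $q-p'=q'-p\ge0$, it follows that
\[
|u_1|^p|u_j|^q\le|u_j|^{p'}|u_1|^{q'}\qquad\text{in }B_{a/2}(x).
\]
Apply Lemma \ref{lem:decay} to $w=|u_j|$, with exponent $p'$ and $M=\Lambda^{-1}\beta_j(a/2)^{q'}$. This gives the desired inequality in $B_{a/4}(x)$, with a function $F^x$ such that $\|F^x\|_{L^s}\le C\|f_j\|_{L^s(B_{a/2}(x))}$.

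By Vitali's lemma, there are points $x_m\in E_j$, with $a_m=|u_1(x_m)|$, such that the balls $B_{a_m/20}(x_m)$ are disjoint and the balls $B_{a_m/4}(x_m)$ cover $E_j$. If $y\in B_{a_m/2}(x_m)$, then $\frac23|u_1(y)|\le a_m\le2|u_1(y)|$. Comparing volumes, we see that the balls $B_{a_m/2}(x_m)$ overlap at most $C(N)$ times. We take $F_j=\sup_mF^{x_m}\chi_{B_{a_m/4}(x_m)}$.
\end{proof}

We close the section with a Liouville-type statement.

\begin{lemma}\label{lem:liou}
Let $U,W\ge0$ be globally Lipschitz in $\R^N$, and let $p,q,c>0$. Suppose that $U\not\equiv0$ is bounded, $\cL_\infty U\ge0$, and $\cL_\infty W\ge cW^pU^q$. Then $W\equiv0$.
\end{lemma}

\begin{proof}
After a linear change of variables, $\cL_\infty=\Delta$. Let $m=\sup U$. The function $m-U\ge0$ is superharmonic. For every $x$, its average over $B_R\subset B_{R+|x|}(x)$ is therefore at most $(1+|x|/R)^N(m-U(x))$. These averages tend to $0$, and so $|B_R\cap\{U<m/2\}|=o(R^N)$.

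As in \eqref{mass}, $\int_{B_R}W^pU^q\le CR^{N-1}$. Setting $S(R)=\sup_{B_R}W$, we deduce from (M) that
\[
S(R/2)^p\le CR^{-N}\int_{B_R}W^p\le CR^{-1}+o(1)S(R)^p\qquad\text{as }R\to\infty.
\]
If $W\not\equiv0$, this gives $S(R)\ge4S(R/2)>0$ for all large $R$. That is impossible for a function of at most linear growth.
\end{proof}

\section{The monotonicity formula}\label{sec:ACF}

We shall apply the ACF formula only to functions already known to be Lipschitz. The errors caused by $A$ and $\mathbf f$ are then additive, and the proof of \cite{ACF} needs little change.

It rests on the Friedland--Hayman inequality \cite{FH}, \cite[Chapter 12]{CS}. Let $g_1,g_2\ge0$ be non-trivial Lipschitz functions on the unit sphere, with $g_1g_2\equiv0$. Define $\gamma_i>0$ by $\gamma_i(\gamma_i+N-2)\int g_i^2=\int|\nabla_\theta g_i|^2$, where $\nabla_\theta$ is the tangential gradient. Then $\gamma_1+\gamma_2\ge2$.

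\begin{lemma}\label{lem:ACF}
Let $w_1,w_2\ge0$ satisfy $|\nabla w_i|\le1$, $w_1w_2\equiv0$ and $\cL w_i\ge-g$ in $B_R$. Suppose that, for some $\eps\in(0,1]$,
\[
R^\alpha\big([A]_\alpha+\|g\|_{L^s(B_R)}\big)\le\eps,\qquad\sup_{B_R}w_1\le\eps R.
\]
Then
\[
\frac1{r^{2N}}\int_{B_r}|\nabla w_1|^2\int_{B_r}|\nabla w_2|^2\le C\eps\qquad\text{for }0<r<R/\Lambda.
\]
\end{lemma}

\begin{proof}
Rescale to $R=1$ and substitute $x\mapsto\Lambda^{-1/2}A(0)^{1/2}x$. We may then assume that in $B_1$
\[
|A(x)-I|\le C\eps|x|^\alpha,\quad|\nabla w_i|\le C,\quad\|g\|_{L^s}\le C\eps,\quad w_1\le C\eps.
\]
Set
\[
I_i(r)=\int_{B_r}|\nabla w_i|^2|x|^{2-N}\le Cr^2,\qquad\Phi(r)=r^{-4}I_1(r)I_2(r).
\]
It suffices to show that $\Phi\le C\eps$ on $(0,1)$. If one of the $w_i$ vanishes identically in $B_r$, then $\Phi(r)=0$. So we consider the interval $(r_0,1)$ of the radii for which neither does. For such $r$, each $w_i$ has a zero in $B_r$, and hence $w_i\le Cr$ in $B_r$.

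Let $w=w_i$ and $\Gamma_t=\max\{|x|,t\}^{2-N}$, with $0<t<r$. Testing with $w\Gamma_t$, we have for a.e.\ $r$
\[
\int_{B_r}A\nabla w\cdot\nabla(w\Gamma_t)\le r^{2-N}\int_{\pa B_r}wA\nabla w\cdot\nu+\int_{B_r}gw\Gamma_t.
\]
The last integral is at most $Cr\|g\|_{L^s}r^{2-N/s}\le C\eps r^{2+\alpha}$. Replacing $A$ by $I$ in the other two also costs at most $C\eps r^{2+\alpha}$. Moreover,
\[
\int_{B_r}w\nabla w\cdot\nabla\Gamma_t=\frac{N-2}2\Big(t^{1-N}\int_{\pa B_t}w^2-r^{1-N}\int_{\pa B_r}w^2\Big).
\]
We drop the integral over $\pa B_t$ and let $t\to0$. With $E(r)=C\eps r^{2+\alpha}$, this gives
\begin{equation}\label{acf1}
I_i(r)\le r^{2-N}\int_{\pa B_r}w_i\pa_\nu w_i+\frac{N-2}2r^{1-N}\int_{\pa B_r}w_i^2+E(r).
\end{equation}

Suppose that neither $w_i$ vanishes identically on $\pa B_r$, and let $\gamma_i$ be associated with $w_i(r\,\cdot)$. Inserting $2rw_i\pa_\nu w_i\le\gamma_iw_i^2+\gamma_i^{-1}r^2(\pa_\nu w_i)^2$ into \eqref{acf1}, we get
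\begin{equation}\label{acf2}
rI_i'\ge2\gamma_i(I_i-E),\qquad i=1,2.
\end{equation}
Since $I_i'\ge0$, we can decrease the $\gamma_i$ so that $\gamma_i\ge0$, $\gamma_1+\gamma_2=2$, and \eqref{acf2} still holds. If instead $w_2\equiv0$ on $\pa B_r$, then $I_2\le E$ by \eqref{acf1}, and \eqref{acf2} holds with $(\gamma_1,\gamma_2)=(0,2)$. The case $w_1\equiv0$ on $\pa B_r$ is symmetric.

In all cases $r(I_1I_2)'\ge4I_1I_2-4E(I_1+I_2)$, and therefore
\[
\Phi'(r)\ge-C\eps r^{\alpha-1}\qquad\text{for a.e. }r\in(r_0,1).
\]
For a.e.\ $r$ close to $1$, \eqref{acf1} and $w_1\le C\eps$ give $\Phi(r)\le C\eps$. An integration completes the proof.
\end{proof}

As a consequence, a competitor with bounded rate has no effect in the limit.

\begin{proposition}\label{prop:bdd}
Let $\{\bv_n\}$ be a blow-up sequence such that $v_{1,n}\to U\not\equiv0$ locally uniformly. If $(\beta_{j,n})$ is bounded, then $\beta_{j,n}|v_{j,n}|^q\to0$ locally uniformly.
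\end{proposition}

\begin{proof}
It is enough to prove this along a subsequence of any given subsequence. The functions $V_n=\beta_{j,n}^{1/q}|v_{j,n}|$ are uniformly Lipschitz. By \eqref{mass}, applied in a ball where $U\ne0$, they are locally uniformly bounded. So we may assume that $V_n\to V$ locally uniformly and that $\beta_{j,n}\to\bar\beta$. By \eqref{sub1},
\[
\cL_\infty|U|\ge\Lambda^{-1}|U|^pV^q\qquad\text{in }\R^N.
\]
Suppose that $V\not\equiv0$. If $\bar\beta=0$, then $V$ is a positive constant, and Lemma \ref{lem:liou} gives the contradiction $U\equiv0$.

If $\bar\beta>0$, then $|v_{j,n}|\to W:=\bar\beta^{-1/q}V$, and $\cL_\infty W\ge\Lambda^{-1}\bar\beta W^{p'}|U|^{q'}$. Using Lemma \ref{lem:liou} twice, we see that both $|U|$ and $W$ are unbounded. Let $t=2K\bar\beta^{-1/(d+1)}$. By \eqref{overlap}, for large $n$ the functions
\[
(|v_{1,n}|-t)^+\qquad\text{and}\qquad(|v_{j,n}|-t)^+
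\]
have zero product in $B_{R_n/2}$. By \eqref{sub2} and (c), Lemma \ref{lem:ACF} applies to them with $\eps=2\eps_n$. Hence the product of their Dirichlet integrals over any fixed ball tends to $0$. By lower semicontinuity, one of $(|U|-t)^+$ and $(W-t)^+$ is constant. This is a contradiction, since both are unbounded.
\end{proof}

\section{The interior Lipschitz bound}\label{sec:int}

Both Theorem \ref{thm:int} and Theorem \ref{thm:glob} will be derived from the following statement.

\begin{proposition}\label{prop:key}
Let $\bu_n$ be $\eps_n$-normalized in $B_{\rho_n}(x_n)$. If $\eps_n\to0$ and $u_{1,n}(x_n)/\rho_n\to0$, then $\nabla u_{1,n}(x_n)\to0$.
\end{proposition}

\begin{proof}
Suppose that $|\nabla u_{1,n}(x_n)|>\tau>0$ along a subsequence. Moving $x_n$ slightly and halving $\rho_n$, we may assume that $u_{1,n}(x_n)\ne0$. Changing the sign of $u_{1,n}$ and $f_{1,n}$ if necessary, we may assume that $r_n:=u_{1,n}(x_n)>0$. Then $\bv_n(x)=\bu_n(x_n+r_nx)/r_n$ is a blow-up sequence, and
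\[
v_{1,n}(0)=1,\qquad|\nabla v_{1,n}(0)|>\tau.
\]
Passing to a subsequence, we have $v_{1,n}\to U$ locally uniformly and $A_n\to A_\infty$. We may also assume that each $(\beta_{j,n})$ either is bounded or tends to $+\infty$. Let $J$ be the set of the indices $j$ of the second kind, so that $\delta_{j,n}\to0$ for $j\in J$.

With $F_{j,n}$ given by Lemma \ref{lem:tail}, define
\begin{align*}
H_n&=|f_{1,n}|+\Lambda\sum_{j\in J}F_{j,n}+\Lambda\sum_{j\ge2,\ j\notin J}\beta_{j,n}|v_{1,n}|^{p_{1j}}|v_{j,n}|^{q_{1j}},\\
g_{j,n}&=\Lambda\big(\beta_{j,n}|v_{1,n}|^{p_{1j}}|v_{j,n}|^{q_{1j}}-F_{j,n}\big)\qquad(j\in J).
\end{align*}
By Proposition \ref{prop:bdd}, $H_n\to0$ in $L^s_\loc(\R^N)$. The equation gives
\begin{equation}\label{k1}
-H_n\le\cL_nv_{1,n}\le H_n+\sum_{j\in J}g_{j,n}\qquad\text{a.e. in }\{v_{1,n}>0\}.
\end{equation}
By Lemma \ref{lem:tail} there is $C_1>0$ such that, in any fixed ball and for $n$ large,
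\begin{equation}\label{k2}
g_{j,n}\le C_1\delta_{j,n}v_{1,n}^{-2}\qquad\text{a.e. in }\{v_{1,n}\ge4K\delta_{j,n}\}.
\end{equation}

\smallskip
\noindent\textbf{Step 1)} \emph{$U$ has a zero.}
By \eqref{k1} and \eqref{k2}, $\cL_nv_{1,n}\to0$ in $L^s_\loc(\{U>0\})$. Thus $\cL_\infty U=0$ in $\{U>0\}$, and by (L) the convergence is locally $C^1$ there. In particular $U(0)=1$ and $|\nabla U(0)|\ge\tau$. Positive entire solutions of $\cL_\infty U=0$ are constant, so $U(\bar x)=0$ at some point $\bar x$. Since $U$ is $1$-Lipschitz, $|\bar x|\ge1$.

\smallskip
\noindent\textbf{Step 2)} \emph{The barrier and the change of unknown.}
Let $D=B_{2|\bar x|}\setminus\overline{B_{1/2}}$ and
\[
\phi(x)=c\big(|x|^{-\mu}-(2|\bar x|)^{-\mu}\big),\qquad\mu=N\Lambda^2,
\]
where $c>0$ is so small that $\phi\le1/4$ in $\overline D$. In $\overline D$ we have $\cL_\infty\phi>0$, and $|\nabla\phi|\ge3c_0$ for some $c_0>0$. Let $\phi_n$ solve
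\[
\cL_n\phi_n=\cL_\infty\phi+H_n\quad\text{in }D,\qquad\phi_n=\phi\quad\text{on }\pa D.
\]
Then $\cL_n(\phi_n-\phi)=\dv((A_\infty-A_n)\nabla\phi)+H_n$. By (L), $\phi_n\to\phi$ in $C^{1,\alpha}(\overline D)$. Hence $|\nabla\phi_n|\ge2c_0$ for large $n$.

Put $\lambda=\Lambda/c_0^2$, and fix $T\ge4K$ such that $4kC_1\lambda/T\le\log2$. For $t\ge0$ define
\[
\theta(t)=\frac{4C_1}{(T+t)^2},\qquad\Theta_n(t)=\sum_{j\in J}\frac1{\delta_{j,n}}\theta\Big(\frac t{\delta_{j,n}}\Big).
\]
Whatever the values of the $\delta_{j,n}$, we have $\lambda\int_0^\infty\Theta_n\le\log2$. Therefore the function
\[
G_n(t)=\int_0^t\exp\Big(-\lambda\int_0^r\Theta_n\Big)\,dr
\]
satisfies $1/2\le G_n'\le1$ and $G_n''=-\lambda\Theta_nG_n'$.

Consider $w_n=G_n(v_{1,n}^+)-\phi_n$. On $\pa B_{1/2}$ we have $v_{1,n}\ge1/2$, and on the outer sphere $\phi_n=0$. So $w_n\ge0$ on $\pa D$. On the other hand, $w_n(\bar x)\to-\phi(\bar x)<0$. Let $y_n$ be a minimum point of $w_n$ in $\overline D$. The $w_n$ are uniformly Lipschitz, so $y_n$ stays away from $\pa D$, and we may assume that $y_n\to\bar y\in D$. From $w_n\ge w_n(y_n)$ and $0\le G_n(t)\le t$ we obtain
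\begin{equation}\label{k3}
v_{1,n}^+(x)\ge\phi_n(x)-\phi_n(y_n)\qquad\text{for }x\in D.
\end{equation}

\smallskip
\noindent\textbf{Step 3)} \emph{For large $n$, $v_{1,n}(y_n)>0$ and $|\nabla v_{1,n}(y_n)|\ge2c_0$.}
If $v_{1,n}(y_n)\le0$, then \eqref{k3} forces $v_{1,n}(y_n)=0$ and $|\nabla v_{1,n}(y_n)|\ge2c_0$. Apply Lemma \ref{lem:ACF} to $v_{1,n}^+$ and $v_{1,n}^-$ in $B_{R_n/2}(y_n)$, and let $r\to0$. As $v_{1,n}\in C^1$, we find $|\nabla v_{1,n}(y_n)|^4\le C\eps_n$, which is false for large $n$.

Hence $v_{1,n}(y_n)>0$. At the minimum point $y_n$ we then have $G_n'(v_{1,n})\nabla v_{1,n}=\nabla\phi_n$, and the bound on the gradient follows from $G_n'\le1$.

\smallskip
\noindent\textbf{Step 4)} \emph{Along a subsequence, for each $j\in J$,}
\begin{equation}\label{k4}
g_{j,n}\le\frac1{\delta_{j,n}}\theta\Big(\frac{v_{1,n}}{\delta_{j,n}}\Big)\qquad\text{\emph{a.e.\ in a neighbourhood of $y_n$.}}
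\end{equation}
The neighbourhood may depend on $n$. Fix $j$ and write $\delta_n=\delta_{j,n}$. We may assume that one of the following two cases occurs for all $n$.

If $v_{1,n}(y_n)>T\delta_n$, then \eqref{k4} follows from \eqref{k2}, because $\theta(t)\ge C_1t^{-2}$ for $t\ge T$.

If $v_{1,n}(y_n)\le T\delta_n$, consider
\[
\tilde\bv_n(x)=\delta_n^{-1}\bv_n(y_n+\delta_nx).
\]
This is again a blow-up sequence, and its rate for the pair $(1,j)$ equals $1$. Since $0<\tilde v_{1,n}(0)\le T$, a subsequence of $\tilde v_{1,n}$ converges locally uniformly to some $\tilde U$. By \eqref{k3}, $\tilde U^+(x)\ge\nabla\phi(\bar y)\cdot x$, so $\tilde U\not\equiv0$. Proposition \ref{prop:bdd} gives $\tilde v_{j,n}(0)\to0$. Thus, at the point $y_n$ and for large $n$,
\[
\Lambda\beta_{j,n}v_{1,n}^p|v_{j,n}|^q=\frac\Lambda{\delta_n}\tilde v_{1,n}(0)^p|\tilde v_{j,n}(0)|^q<\frac{\theta(T)}{\delta_n}\le\frac1{\delta_n}\theta\Big(\frac{v_{1,n}}{\delta_n}\Big).
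\]
The two ends of this chain are continuous functions, so the strict inequality persists near $y_n$. Since $F_{j,n}\ge0$, \eqref{k4} follows.

\smallskip
\noindent\textbf{Step 5)} \emph{Conclusion.}
Fix a large $n$. In a small ball centred at $y_n$ we have $v_{1,n}>0$ and $|\nabla v_{1,n}|\ge c_0$. By \eqref{k1} and \eqref{k4}, also $\cL_nv_{1,n}\le H_n+\Theta_n(v_{1,n})$ there. The choice of $\lambda$ gives, in the weak sense,
\[
\cL_nG_n(v_{1,n})=G_n'(v_{1,n})\Big[\cL_nv_{1,n}-\lambda\Theta_n(v_{1,n})A_n\nabla v_{1,n}\cdot\nabla v_{1,n}\Big]\le H_n.
\]
Hence $\cL_nw_n\le-\cL_\infty\phi<0$ in that ball. But $w_n$ has a minimum at its centre, which contradicts the strong maximum principle \cite[Theorem 8.19]{GT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
By scaling and covering, it suffices to treat $\Omega=B_2$ and $\Omega'=B_1$, with $\|\bu\|_{L^\infty}+\|\mathbf f\|_{L^s}\le1$. If the theorem is false, there are such solutions $\bu_n$ for which
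\[
m_n:=\max_i\max_{|x|\le3/2}\big(\tfrac32-|x|\big)|\nabla u_{i,n}(x)|\to\infty.
\]
Up to a subsequence and a relabelling, the maximum is attained for $i=1$, at a point $x_n$. Let $d_n=\frac32-|x_n|$ and $\ell_n=2|\nabla u_{1,n}(x_n)|=2m_n/d_n$. Then $|\nabla u_{i,n}|\le\ell_n$ in $B_{d_n/2}(x_n)$ for every $i$.

Choose $\rho_n=d_n/\sqrt{m_n}$. Then $\rho_n\to0$, $\ell_n\rho_n\to\infty$, and $\rho_n\le d_n/2$ for large $n$. Consequently $\bu_n/\ell_n$ is $\eps_n$-normalized in $B_{\rho_n}(x_n)$ with $\eps_n\to0$, and it is $o(\rho_n)$ there. Its first component has a gradient of length $1/2$ at $x_n$, which contradicts Proposition \ref{prop:key}.
\end{proof}

\begin{remark}\label{rem:sub}
If $|f_i|\le\Lambda|u_i|$ for all $i$, Theorem \ref{thm:int} holds under the weaker condition $q_{ij}-p_{ji}=q_{ji}-p_{ij}>-1$. Only Lemma \ref{lem:tail} has to be replaced.

The normalized solutions in the proof are magnifications of solutions in balls of radius at most one, so they satisfy $|f_j|\le\Lambda R^{-2}|u_j|$. Let $x\in E_j$, $a=|u_1(x)|$ and $\mu_l=a^{-1}\sup_{B_{2^{-l}a}(x)}|u_j|$, so that $\mu_1\le1$. In $B_{a/2}(x)$ we have
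\[
\cL|u_j|\ge c\beta_ja^{q'}|u_j|^{p'}-\Lambda a^{-2}|u_j|.
\]
The argument used for $W$ in Lemma \ref{lem:decay} applies to $|u_j|$, and gives $\mu_{l+1}^{p'}\le C_l(\delta_j/a)^{d+1}\mu_l$. Hence
\[
\mu_{l+1}\le C_l(\delta_j/a)^{(d+1)S_l},\qquad S_l=\sum_{h=1}^l(p')^{-h}.
\]
Since $q>p'-1$, we have $qS_l>1$ for some $l$. It follows that $\beta_j|u_1|^p|u_j|^q\le C\delta_j^\sigma|u_1|^{-1-\sigma}$ in $E_j$, for some $\sigma>0$ which can be taken independent of $j$. The proof of Proposition \ref{prop:key} then runs with $F_{j,n}=0$, $\theta(t)=2^{1+\sigma}C_1(T+t)^{-1-\sigma}$, and $T$ so large that $k\lambda\int_0^\infty\theta\le\log2$.
\end{remark}

\section{The Lipschitz bound up to the boundary}\label{sec:glob}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
By (L), $\bu\in C^{1,\alpha}(\overline\Omega)$. By \eqref{sub2}, $u_i^+$ and $u_i^-$ lie below the solutions of $-\cL h=|f_i|$ with boundary values $\varphi_i$ and $0$ respectively. These solutions are Lipschitz by (L). Hence, with $\eps=C(\|\boldsymbol\varphi\|_{C^{1,\alpha}}+\|\mathbf f\|_{L^s})$,
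\begin{equation}\label{b1}
-\eps|x-\xi|\le u_i(x)\le\varphi_i(\xi)+\eps|x-\xi|\qquad\text{for }x\in\Omega,\ \xi\in\pa\Omega.
\end{equation}
This gives the $L^\infty$ bound.

Suppose that the Lipschitz bound fails. Dividing by the largest Lipschitz constant of the components, we obtain $1$-Lipschitz solutions $\bu_n$ which satisfy \eqref{b1} with $\eps=\eps_n\to0$. Their data tend to zero: $\|\boldsymbol\varphi_n\|_{C^{1,\alpha}}+\|\mathbf f_n\|_{L^s}\to0$. In a bounded $C^1$ domain the Lipschitz constant is comparable with the supremum of the gradient. So, after relabelling, there are $x_n\in\Omega$ with $|\nabla u_{1,n}(x_n)|\ge c>0$. We may assume that the set of competitors does not depend on $n$. Write $\mathrm d(x)=\dist(x,\pa\Omega)$.

\smallskip
\noindent\textbf{Step 1)} \emph{Along any subsequence, if $z_n\in\Omega$ and $u_{1,n}(z_n)=o(\mathrm d(z_n))$, then $\nabla u_{1,n}(z_n)\to0$.}
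Let $\xi_n\in\pa\Omega$ be a point nearest to $z_n$. For each competitor $j$, either $\varphi_{1,n}(\xi_n)=0$ or $\varphi_{j,n}(\xi_n)=0$. By \eqref{b1}, the corresponding component has modulus at most $2\eps_n\mathrm d(z_n)$ in $B_{\mathrm d(z_n)}(z_n)$. The same bound holds for $u_{1,n}^-$. Thus Proposition \ref{prop:key} applies with $\rho_n=t_n\mathrm d(z_n)$, if $t_n\to0$ slowly enough.

\smallskip
\noindent\textbf{Step 2)} \emph{Blow-up in a half-space.}
By Step 1 and \eqref{b1}, $r_n:=u_{1,n}(x_n)\ge c\,\mathrm d(x_n)$ for large $n$, and $r_n\to0$. Let
\[
\bv_n(x)=r_n^{-1}\bu_n(x_n+r_nx),\qquad x\in\Omega_n:=r_n^{-1}(\Omega-x_n).
\]
Up to a subsequence, the domains $\Omega_n$ converge locally in $C^{1,\alpha}$ to a half-space $\Pi$, with $0\in\overline\Pi$. Also $A_n\to A_\infty$ and $v_{1,n}\to U$ locally uniformly, with $U(0)=1$. The rescaled boundary data of the first component converge locally in $C^{1,\alpha}$ to a constant $b$. By \eqref{b1},
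\[
0\le U\le b\quad\text{in }\overline\Pi,\qquad U=b\quad\text{on }\pa\Pi,\qquad b\ge1.
\]
Since $b>0$, for large $n$ every competitor $v_{j,n}$ vanishes on the part of $\pa\Omega_n$ inside any fixed ball. By \eqref{b1}, $v_{j,n}\to0$ locally uniformly.

Let $x_0\in\overline\Pi$ with $U(x_0)>0$. For some $\rho>0$ and all large $n$, $v_{1,n}$ is bounded away from $0$ in $B_{4\rho}(x_0)\cap\Omega_n$. Outside $\Omega_n$, extend $v_{j,n}$ and $f_{j,n}$ by zero, and $A_n$ by the identity. By \eqref{sub1} and (K),
\[
\cL_n|v_{j,n}|\ge c\beta_{j,n}|v_{j,n}|^{p'}-|f_{j,n}|\qquad\text{in }B_{4\rho}(x_0).
\]
Lemma \ref{lem:decay} shows that $\beta_{j,n}|v_{j,n}|^{p'}\to0$ in $L^s(B_{2\rho}(x_0))$. As $q\ge p'$, we deduce that $\cL_nv_{1,n}\to0$ in $L^s(B_{2\rho}(x_0)\cap\Omega_n)$. By (L), $v_{1,n}$ is bounded in $C^{1,\alpha}(B_\rho(x_0)\cap\overline{\Omega_n})$.

Therefore $\cL_\infty U=0$ in $\Pi\cap\{U>0\}$, and the convergence is locally $C^1$ in this set. Taking $x_0=0$ and recalling that $|\nabla v_{1,n}(0)|\ge c$, we also see that $U$ is not constant.

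\smallskip
\noindent\textbf{Step 3)} \emph{Conclusion.}
A bounded solution of $\cL_\infty U=0$ in a half-space with constant boundary values is constant. Hence the set $Z=\{U=0\}$ is not empty. Since $U$ is $1$-Lipschitz, $\dist(Z,\pa\Pi)\ge1$.

Take $z\in\Pi$ with $0<\dist(z,Z)<1/4$, and let $\bar z\in Z$ be a point nearest to it. By Hopf's lemma in $B_{|z-\bar z|}(z)$, $U$ grows at least linearly along the segment from $\bar z$ to $z$. The mean value theorem gives points $\zeta_m\to\bar z$ with $U(\zeta_m)>0$ and $|\nabla U(\zeta_m)|\ge2c'>0$. By a diagonal argument there are points $\zeta_n'$ such that
\[
v_{1,n}(\zeta_n')\to0,\qquad|\nabla v_{1,n}(\zeta_n')|\ge c',\qquad\dist(\zeta_n',\pa\Omega_n)\ge1/2.
\]
The points $z_n=x_n+r_n\zeta_n'$ contradict Step 1.
\end{proof}

\section{Necessity of the condition on the exponents}\label{sec:sharp}

In this section $k=2$. We write $(u,v)=(u_1,u_2)$, $\beta=\beta_{12}$, and
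\[
e=q-p',\qquad e'=q'-p.
\]
If \eqref{E} fails then, after exchanging the components if necessary, either $e<0$ or $0\le e<e'$. The second case requires a one-dimensional transition profile.

\begin{lemma}\label{lem:profile}
Let $e,e'\ge0$. There are non-negative, convex, Lipschitz functions $P,Q\in C^2(\R)$, and a constant $C$ depending only on the exponents, such that
\begin{gather*}
C^{-1}P^pQ^q\le P''\le CP^pQ^q,\qquad C^{-1}Q^{p'}P^{q'}\le Q''\le CQ^{p'}P^{q'},\\
P''(t)+Q''(t)\le C(1+t^2)^{-1}.
\end{gather*}
Moreover, $P$ is non-decreasing, $P'(-\infty)=0$ and $P'(+\infty)>0$.
\end{lemma}

\begin{proof}
Let $Y,Z:[1,\infty)\to[0,1]$ solve
\[
Y''=t^qY^p,\qquad Z''=t^{q'}Z^{p'},\qquad Y(1)=Z(1)=1.
\]
They are obtained as limits of solutions on bounded intervals, using $0$ and $1$ as sub- and supersolutions. Being convex and bounded, they are non-increasing and $Y'(\infty)=Z'(\infty)=0$. For $t\ge2$, Taylor's formula gives
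\[
1\ge Y(t/2)\ge\int_{t/2}^t(r-t/2)Y''(r)\,dr\ge\frac{t^2}8\Big(\frac t2\Big)^qY(t)^p.
\]
Thus $Y''\le Ct^{-2}$, and likewise $Z''\le Ct^{-2}$.

Set $P(t)=Y(-t)$ for $t\le-1$ and $Q(t)=Z(t)$ for $t\ge1$. Continue them as $C^2$ functions by prescribing $P''=Q''=1$ on $[-1,1]$, and
\[
P''(t)=t^pZ(t)^q\quad(t\ge1),\qquad Q''(t)=|t|^{p'}Y(|t|)^{q'}\quad(t\le-1).
\]
Since $e,e'\ge0$ and $Y,Z\le1$, we have $P''\le Q''$ for $t\ge1$ and $Q''\le P''$ for $t\le-1$. This proves the decay of $P''+Q''$, and shows that $P'$ and $Q'$ are bounded. It follows that $P$ is comparable with $1+t^+$ for $t\ge-1$, and $Q$ with $1+t^-$ for $t\le1$. The two-sided inequalities are now immediate on each of the three intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{Case 1)} $e<0$. Let $u=(\exp(-n)+|x|^2)^{1/n}$. For $N\ge2$ this function is smooth, with $\Delta u>0$. It is bounded in $B_2$ uniformly in $n$. It equals $\exp(-1)$ at the origin, while $u(x)\to1$ as $n\to\infty$ for $x\ne0$. So these functions are not equicontinuous at $0$.

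For $\eta>0$ put
\[
v=\eta\,(u^{-p}\Delta u)^{1/q},\qquad\beta=\eta^{-q},\qquad a_{12}=a_{21}=1.
\]
The first equation holds with $f_1=0$. The second holds with $f_2=-\Delta v+\beta v^{p'}u^{q'}$. For fixed $n$ we have $f_2=O(\eta)+O(\eta^{p'-q})$ as $\eta\to0$, and $p'>q$. It suffices to choose $\eta=\eta_n$ small enough.

\smallskip
\noindent\textbf{Case 2)} $0\le e<e'$. Let $x'=(x_1,x_2)$, and fix $\rho\in(0,1/4)$. Let $h=h(x')$ be smooth, negative for $|x'|\le\rho/2$, and equal to the harmonic function
\[
\frac{\log(|x'|/\rho)}{\log(2/\rho)}\qquad\text{for }|x'|\ge\rho/2.
\]
Then $h\le1$ in $B_2$. Let $D=\{\rho/2\le|x'|\le2\rho\}$ and $\kappa=1/(\rho\log(2/\rho))$. In $D$ we have $\kappa/2\le|\nabla h|\le2\kappa$. Outside $D$, $|h|$ is bounded away from zero.

For small $\eta>0$ define
\[
\eta'=\eta^{\frac{1+e'}{1+e}},\qquad u=\eta P(h/\eta),\qquad v=\eta'Q(h/\eta),\qquad\beta=\kappa^2\eta^{-p-1}(\eta')^{-q}.
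\]
Note that $\eta'/\eta\to0$ and $\beta\to+\infty$ as $\eta\to0$. With $P$, $Q$ and their derivatives evaluated at $h/\eta$, we have
\begin{align*}
\Delta u&=P'\Delta h+\eta^{-1}P''|\nabla h|^2,&\beta u^pv^q&=\kappa^2\eta^{-1}P^pQ^q,\\
\Delta v&=\eta'\eta^{-1}Q'\Delta h+\eta'\eta^{-2}Q''|\nabla h|^2,&\beta v^{p'}u^{q'}&=\kappa^2\eta'\eta^{-2}Q^{p'}P^{q'}.
\end{align*}

In $D$ we have $\Delta h=0$. By Lemma \ref{lem:profile}, the system holds there with $f_1=f_2=0$, for measurable $a_{12},a_{21}\in[(4C)^{-1},4C]$. Here $C$ is the constant of that lemma, so $\Lambda=4C$ depends only on the exponents.

Outside $D$ we take $a_{12}=a_{21}=1$ and define $f_1,f_2$ by the equations. For fixed $\rho$, every term displayed above tends to zero uniformly in $B_2\setminus D$ as $\eta\to0$. For the terms containing $P''$, $Q''$ or $\beta$, this follows from $P''+Q''\le C\eta^2/h^2$. For $P'\Delta h$, it follows from $P'(-\infty)=0$, since $h$ is negative on the support of $\Delta h$. For the remaining term, it follows from $\eta'/\eta\to0$.

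Thus, as $\eta\to0$,
\[
f_1,f_2\to0,\qquad v\to0,\qquad u\to P'(+\infty)\,h^+\qquad\text{uniformly in }B_2.
\]
Finally, $h^+(0)=0$ for every $\rho$, while $h^+(x)\to1$ as $\rho\to0$ whenever $x'\ne0$. We take $\rho_n\to0$ and then $\eta_n$ small enough, and obtain the required sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} H.~W. Alt, L.~A. Caffarelli, and A.~Friedman.
Variational problems with two phases and their free boundaries.
\emph{Trans. Amer. Math. Soc.}, 282:431--461, 1984.

\bibitem{BCN} H.~Berestycki, L.~A. Caffarelli, and L.~Nirenberg.
Uniform estimates for regularization of free boundary problems.
In \emph{Analysis and Partial Differential Equations}, Lecture Notes in Pure and Appl. Math. 122, 567--619. Dekker, 1990.

\bibitem{C} L.~A. Caffarelli.
Uniform Lipschitz regularity of a singular perturbation problem.
\emph{Differential Integral Equations}, 8:1585--1590, 1995.

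\bibitem{CL} L.~A. Caffarelli and F.-H. Lin.
Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries.
\emph{J. Amer. Math. Soc.}, 21:847--862, 2008.

\bibitem{CS} L.~A. Caffarelli and S.~Salsa.
\emph{A Geometric Approach to Free Boundary Problems}.
American Mathematical Society, 2005.

\bibitem{CTV} M.~Conti, S.~Terracini, and G.~Verzini.
Asymptotic estimates for the spatial segregation of competitive systems.
\emph{Adv. Math.}, 195:524--560, 2005.

\bibitem{DT} M.~Dias and H.~Tavares.
Optimal uniform bounds for competing variational elliptic systems with variable coefficients.
\emph{Nonlinear Anal.}, 2023. arXiv:2302.08254.

\bibitem{FH} S.~Friedland and W.~K. Hayman.
Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions.
\emph{Comment. Math. Helv.}, 51:133--161, 1976.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger.
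\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, second edition, 1983.

\bibitem{HL} Q.~Han and F.-H. Lin.
\emph{Elliptic Partial Differential Equations}.
Courant Lecture Notes 1, second edition, 2011.

\bibitem{NTTV} B.~Noris, H.~Tavares, S.~Terracini, and G.~Verzini.
Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition.
\emph{Comm. Pure Appl. Math.}, 63:267--302, 2010.

\bibitem{STTZ} N.~Soave, H.~Tavares, S.~Terracini, and A.~Zilio.
H\"older bounds and regularity of emerging free boundaries for strongly competing Schr\"odinger equations with nontrivial grouping.
\emph{Nonlinear Anal.}, 138:388--427, 2016.

\bibitem{SZ} N.~Soave and A.~Zilio.
Uniform bounds for strongly competing systems: the optimal Lipschitz case.
\emph{Arch. Ration. Mech. Anal.}, 218:647--697, 2015.

\bibitem{WZ} K.~Wang and Z.~Zhang.
Some new results in competing systems with many species.
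\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:739--761, 2010.

\bibitem{WW} J.~Wei and T.~Weth.
Asymptotic behaviour of solutions of planar elliptic systems with strong competition.
\emph{Nonlinearity}, 21:305--317, 2008.

\bibitem{Z} Z.~Zhang.
Optimal uniform regularity and asymptotic behavior of solutions to Lotka--Volterra type systems with strong competition and asymmetric coefficients.
Preprint arXiv:2511.12401, 2025.

\bibitem{ZZ} Zhang and Zhang.
Work on uniform Lipschitz regularity for the Gross--Pitaevskii system, 2025, as described in the introduction of \cite{Z}.

\end{thebibliography}

\end{document}
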